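\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,xcolor,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\ee}{\mathsf e}
\newcommand{\dcl}{\{\!\!\{}
\newcommand{\dcr}{\}\!\!\}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tp}{top}
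\DeclareMathOperator{\bt}{bot}

\title[Howe duality in every rank and characteristic]{Howe duality for the multiset partition algebra in every rank and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orellana and Zabrocki showed that, over $\CC$ and for $n\geq 2r$, the multiset partition algebra $\MP_{r,k}(n)$ is the centralizer of $S_n$ on the polynomials of degree $r$ in $k$ sets of $n$ variables. We remove both hypotheses. For every $n$ and over every commutative ring, the centralizer is the quotient of $\MP_{r,k}(n)$ by one explicit idempotent with integer coefficients, and the two actions generate each other's centralizers. For every field and every value of the parameter, we also classify the irreducible representations of the multiset partition algebra and determine when it is semisimple.
\end{abstract}

\maketitle
\tableofcontents

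\section{Introduction}

Let $R$ be a commutative ring, and let $\cP^r(V_{n,k})$ be the $R$-module of homogeneous polynomials of degree $r$ in variables $x_{ij}$, where $1\le i\le n$ and $1\le j\le k$. When $R=\CC$, the groups $GL_n$ and $GL_k$ act on the two indices, and Howe duality \cite{Ho} says that each generates the centralizer of the other. If $GL_n$ is replaced by its subgroup $S_n$, the centralizer grows to
\[
\cA_{r,k}(n)=\End_{RS_n}(\cP^r(V_{n,k})).
\]
Orellana and Zabrocki modelled this algebra by the multiset partition algebra $\MP_{r,k}(x)$. Their main theorem \cite[Theorem 4.7]{OZ} is
\begin{equation}\label{eq:OZ}
\cA_{r,k}(n)\cong \MP_{r,k}(n)\qquad\text{if $R=\CC$ and $n\geq 2r$.}
\end{equation}

For $n<2r$ the centralizer is a proper quotient of $\MP_{r,k}(n)$. A linear basis of the kernel is easy to write down. The problem, a second fundamental theorem of invariant theory, is to generate the kernel as an ideal. For the partition algebra in characteristic zero, Benkart and Halverson \cite{BH} showed that the kernel is generated by one orbit basis element, which is a multiple of an idempotent. In positive characteristic an idempotent generator need not exist. For instance, the kernel for the partition algebra $\mathrm P_2(3)$ is spanned by an element $y$ with $y^2=2y$.

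We show that the multiset partition algebra behaves better. Its structure constants are integer-valued polynomials, so $\MP_{r,k}(n)$ is defined over every $R$. Let $\alpha$ run over the multiset partitions with $r$ entries from $[k]=\{1,\dots,k\}$. Write $\alpha_0$ for $n$ minus the number of blocks of $\alpha$, and $\alpha_1$ for the number of blocks equal to $\dcl1\dcr$. Replace each block $B$ of $\alpha$ by $B\uplus\overline B$, cut $c$ of the blocks $\dcl1,\overline1\dcr$ into $\dcl1\dcr$ and $\dcl\overline1\dcr$, and call the resulting basis element $X_{\alpha,c}$. Put
\begin{equation}\label{eq:e}
\ee=\sum_{\alpha:\ \alpha_0<0}X_{\alpha,0}\;-\sum_{\alpha:\ 0\le\alpha_0<\alpha_1}\ \sum_{c=\alpha_0+1}^{\alpha_1}\binom{\alpha_0-c}{\alpha_0}X_{\alpha,c}.
\end{equation}
We prove that $\ee$ is an idempotent and that
\begin{equation}\label{eq:main}
\cA_{r,k}(n)\cong\MP_{r,k}(n)/\langle\ee\rangle\qquad\text{for all $R$, $n$, $r$ and $k$.}
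\end{equation}
If $n\ge 2r$ then both sums in \eqref{eq:e} are empty, and we recover \eqref{eq:OZ}.

The closest earlier work on these algebras is in characteristic zero. Narayanan, Paul and Srivastava \cite{NPS} proved that the closely related algebras for a fixed multidegree are cellular, and are semisimple when $x\notin\{0,\dots,2r-2\}$. Wilson \cite{Wi} constructed $\MP_{r,k}(x)$ from the partition algebra, and found generators and the generic irreducible modules. Orme\~no Bast\'ias, Martin and Ryom-Hansen \cite{OMR} studied the spherical partition algebra, which corresponds to $k=1$. They found its simple modules and decomposition numbers, and decided its semisimplicity, at every nonzero complex parameter. The analogous kernel in Deligne's category is treated by Comes and Ostrik \cite{CO}.

Our method is to place $\MP_{r,k}(x)$ inside an interpolated Schur algebra and to use highest weight theory there. The interpolation is due to Harman \cite{Ha}; see also Ryba \cite{Ry}. Its connection with highest weight modules in characteristic zero goes back to Etingof \cite{Et} and Entova-Aizenbud \cite{EA}. Schur algebras are classically presented by killing weight idempotents \cite{DG}, but for $r\le n<2r$ none of the idempotents to be killed lies in $\MP_{r,k}(n)$. In characteristic $p$ there is a further obstacle: simple modules that are Frobenius twists can vanish in degree $r$ altogether. The main new step is to show that these modules contribute no additional relations. We do not give a presentation of $\MP_{r,k}(x)$ itself, and we do not compute decomposition numbers.

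Our main results are the following.
\begin{enumerate}
\item The isomorphism \eqref{eq:main} (Theorem \ref{th:main}). In general no single basis element generates the kernel (Remark \ref{rem:single}).
\item The other half of the duality: over every $R$, the centralizer of $\MP_{r,k}(n)$ is the image of $RS_n$ (Theorem \ref{th:double}). This is a short deduction from a theorem of Donkin \cite{Do}, which extends the work of Bowman, Doty and Martin \cite{BDM}.
\item A classification of the irreducible modules of $\MP_{r,k}(t)$ and $\cA_{r,k}(n)$ over every field (Theorem \ref{th:simples}).
\item Over every field, $\MP_{r,k}(t)$ is semisimple exactly when $t(t-1)\cdots(t-2r+2)\ne0$, apart from one exception in characteristic two (Theorem \ref{th:semisimple}).
\end{enumerate}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:generic} defines the algebras and shows that $\ee$ is an idempotent, and Section \ref{sec:hw} develops the highest weight theory. We prove the duality in Section \ref{sec:centralizer} and treat the irreducible representations in Section \ref{sec:irreps}.

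\section{Preliminaries and Definitions}\label{sec:prelim}

Throughout, $r$, $k$ and $n$ are positive integers, and $(x)_u=x(x-1)\cdots(x-u+1)$.

\subsection{Multiset partitions as arrays}
List the multisets of $[k]$ as $B_0=\emptyset$, $B_1=\dcl1\dcr$, $B_2,\dots$ so that their sizes $d_i=|B_i|$ weakly increase. Every non-negative integer occurs among the $d_i$. Let $N$ be the last index with $d_N=r$, so that $N\ge r$.

A \defn{weight} is a sequence $\alpha=(\alpha_1,\dots,\alpha_N)$ of non-negative integers. It encodes the multiset partition with $\alpha_i$ blocks equal to $B_i$. Its size, \defn{degree} and \defn{height} are
\[
|\alpha|=\sum_i\alpha_i,\qquad \deg\alpha=\sum_i d_i\alpha_i,\qquad \hgt\alpha=\sum_i i\,\alpha_i .
\]
We define $\deg\mu$ for an integer partition $\mu$ by the same formula. If $\deg\mu\le r$, then $\mu$ has at most $N$ parts and we regard it as a weight.

An \defn{array} is a family $\pi=(\pi_{ij})$ of non-negative integers, where $0\le i,j\le N$ and $(i,j)\neq(0,0)$. It encodes the multiset partition with $\pi_{ij}$ blocks equal to $B_i\uplus\overline{B_j}$. Its \defn{length} is $\ell(\pi)=\sum\pi_{ij}$. The sums of its rows $1,\dots,N$ form a weight $\tp(\pi)$, and the sums of its columns $1,\dots,N$ form a weight $\bt(\pi)$. The set $\Pi_{r,k}$ of \cite{OZ} consists of the arrays with $\deg\tp(\pi)=\deg\bt(\pi)=r$, and $\Pi_{r,k,n}$ consists of those that also have $\ell(\pi)\le n$.

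\subsection{Integer-valued polynomials}
Let $\cR\subset\mathbb Q[x]$ be the ring of polynomials that take integer values on $\ZZ$. A \defn{parameter} $t$ for $R$ is an integer or, if $R$ is a field of characteristic zero, any element of $R$. It defines a homomorphism $\cR\to R$ by $f\mapsto f(t)$. Once $t$ is fixed, we give each weight the additional coordinate
\[
\alpha_0=t-|\alpha|.
\]
In characteristic $p$ the parameter and $\alpha_0$ are integers, not residues.

We use two consequences of Lucas' theorem. If $q$ is a power of $p$ and $0\le s<q$, then $\binom ms$ modulo $p$ depends only on $m\in\ZZ$ modulo $q$. If $s$ is a power of $p$, then $\binom{cs}{s}\equiv c\pmod p$ for all $c\in\ZZ$.

\begin{remark}
Every homomorphism from $\cR$ to a field of characteristic $p$ is evaluation at a $p$-adic integer \cite[Section 1.4]{Ha}. On polynomials of bounded degree it agrees with evaluation at an ordinary integer. Our parameters therefore account for every specialization of $\MP_{r,k}(x)$ to a field.
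\end{remark}

\subsection{Divided powers}
Let $E_{ij}$, for $0\le i,j\le N$, be the standard basis of $\mathfrak{gl}_{N+1}(\mathbb Q)$. Kostant's $\ZZ$-form $U$ of the enveloping algebra is generated by the elements $E_{ij}^{(s)}=E_{ij}^s/s!$ for $i\neq j$ and the elements $\binom{E_{ii}}{s}$; see \cite[II.1.12]{Ja}. For $s\ge1$ we call $E_{ij}^{(s)}$ a \defn{raising operator} if $i<j$ and a \defn{lowering operator} if $i>j$. We abbreviate $F_i^{(s)}=E_{i+1,i}^{(s)}$.

The elements $E_{ij}^{(s)}$ and $E_{lm}^{(u)}$ commute if $j\ne l$ and $i\ne m$. For distinct $i,j,l$ we have the following standard identities, in which $0\le m\le\min(s,u)$:
\begin{align}
E_{ij}^{(s)}E_{ij}^{(u)}&=\tbinom{s+u}{s}E_{ij}^{(s+u)},\label{eq:same}\\
E_{ij}^{(s)}E_{jl}^{(u)}&=\sum_m E_{jl}^{(u-m)}E_{il}^{(m)}E_{ij}^{(s-m)},\label{eq:com1}\\
E_{jl}^{(s)}E_{ij}^{(u)}&=\sum_m(-1)^mE_{ij}^{(u-m)}E_{il}^{(m)}E_{jl}^{(s-m)},\label{eq:com2}\\
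E_{ji}^{(s)}E_{ij}^{(u)}&=\sum_mE_{ij}^{(u-m)}\tbinom{E_{jj}-E_{ii}-s-u+2m}{m}E_{ji}^{(s-m)}.\label{eq:sl2}
\end{align}
By \eqref{eq:com1}, every raising operator lies in the subring generated by the $E_{i,i+1}^{(s)}$.

\begin{lemma}\label{lem:weyl}\cite[II.1.20, II.2.13, II.5.11]{Ja}
Let $\FF$ be a field, and let $H$ be a finite-dimensional $\FF\otimes U$-module that is a direct sum of weight spaces with weights in $\ZZ^{N+1}$. Then $H$ is a rational $GL_{N+1}$-module, so its set of weights is stable under permutations of the coordinates. If $H$ is generated by a vector that is killed by all raising operators and whose weight is a partition $\lambda$, then $H$ is a quotient of the Weyl module of highest weight $\lambda$. The weight multiplicities of this Weyl module are the Kostka numbers $K_{\lambda\beta}$.
\end{lemma}

\section{The generic multiset partition algebra over the integers}\label{sec:generic}

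\subsection{The product}
Let $\cS(x)$ be the free $\cR$-module with basis $X_\pi$, where $\pi$ runs over all arrays. Given arrays $\pi$ and $\gamma$, consider the families $\nu=(\nu_{ijl})_{(i,j,l)\ne(0,0,0)}$ of non-negative integers with
\[
\sum_l\nu_{ijl}=\pi_{ij}\quad\text{for }(i,j)\neq(0,0),\qquad
\sum_i\nu_{ijl}=\gamma_{jl}\quad\text{for }(j,l)\neq(0,0).
\]
Each $\nu$ determines an array $\tau=\tau(\nu)$ by $\tau_{il}=\sum_j\nu_{ijl}$, and an integer $u=\sum_{j\ge1}\nu_{0j0}$. Define
\begin{equation}\label{eq:product}
X_\pi X_\gamma=\sum_\nu a_\nu b_\nu(x)X_{\tau(\nu)},\qquad
a_\nu=\prod_{(i,l)\ne(0,0)}\frac{\tau_{il}!}{\prod_j\nu_{ijl}!},\qquad
b_\nu(x)=\frac{(x-\ell(\tau))_u}{\prod_{j\ge1}\nu_{0j0}!}.
\end{equation}
Since $b_\nu(x)$ is an integer multiple of $\binom{x-\ell(\tau)}{u}$, it lies in $\cR$. For $\pi,\gamma\in\Pi_{r,k}$ this is the product \cite[(3.3)]{OZ}, written in terms of multiplicities of blocks. We write $\MP_{r,k}(x)$ for the $\cR$-span of the $X_\pi$ with $\pi\in\Pi_{r,k}$. The specializations to $R$ at a parameter $t$ are denoted by $\cS(t)$ and $\MP_{r,k}(t)$.

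Let $T_n=(R^{N+1})^{\otimes n}$. This is the free $R$-module on the words of length $n$ in the letters $0,\dots,N$, and $S_n$ acts on it by permuting positions. A pair of words $(\mathbf i,\mathbf l)$ has \defn{type} $\pi$ if, for each $(i,l)\ne(0,0)$, exactly $\pi_{il}$ positions carry $i$ in $\mathbf i$ and $l$ in $\mathbf l$. Let $O_\pi$ be the operator sending $\mathbf l$ to the sum of the words $\mathbf i$ such that $(\mathbf i,\mathbf l)$ has type $\pi$. The next proposition is the counting argument of \cite[Section 4]{OZ}, which does not need $n$ to be large.

\begin{prop}\label{prop:Phi}
The linear map $\Phi_n:\cS(n)\to\End_{RS_n}(T_n)$ with $\Phi_n(X_\pi)=O_\pi$ is multiplicative and surjective. Its kernel has basis $\{X_\pi:\ell(\pi)>n\}$.
\end{prop}

\begin{proof}
The types of length at most $n$ index the $S_n$-orbits on pairs of words. So the corresponding $O_\pi$ form a basis of $\End_{RS_n}(T_n)$, and the other $O_\pi$ vanish.

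Fix a pair $(\mathbf i,\mathbf l)$ of type $\tau$. The corresponding entry of $O_\pi O_\gamma$ counts the words $\mathbf j$ such that $(\mathbf i,\mathbf j)$ has type $\pi$ and $(\mathbf j,\mathbf l)$ has type $\gamma$. Sort these words by the numbers $\nu_{ijl}$ of positions carrying $(i,j,l)$. For a given $\nu$, there are $b_\nu(n)$ ways to fill in $\mathbf j$ at the $n-\ell(\tau)$ positions where both $\mathbf i$ and $\mathbf l$ carry $0$, and $a_\nu$ ways to fill in the rest.
\end{proof}

An element of $\cS(x)$ that acts as zero on $(\ZZ^{N+1})^{\otimes n}$ for all large $n$ is zero, because its coefficients have infinitely many roots. Identities in $\cS(x)$ may therefore be \defn{checked on words}. In particular, the product is associative, and transposition of arrays gives an anti-involution $*$. The diagonal arrays give orthogonal idempotents $1_\alpha$, and $X_\pi=1_{\tp(\pi)}X_\pi1_{\bt(\pi)}$. Thus
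\[
\MP_{r,k}(x)=\epsilon\,\cS(x)\,\epsilon,\qquad\text{where }\epsilon=\sum_{\deg\alpha=r}1_\alpha .
\]

Sending a word $i_1\cdots i_n$ to $\prod_h\prod_{j\in B_{i_h}}x_{hj}$ identifies $\epsilon T_n$ with $\cP^r(V_{n,k})$. Hence $\Phi_n$ restricts to a surjection $\MP_{r,k}(n)\to\cA_{r,k}(n)$. Its kernel is
\begin{equation}\label{eq:kernel}
I=\operatorname{span}_R\{X_\pi:\pi\in\Pi_{r,k},\ \ell(\pi)>n\}.
\end{equation}

\subsection{The idempotent}
Take $t=n$. For $0\le c\le\alpha_1$, let $X_{\alpha,c}$ be the basis element with $\pi_{01}=\pi_{10}=c$, $\pi_{11}=\alpha_1-c$ and $\pi_{ii}=\alpha_i$ for $i\ge2$, all other entries being zero. This agrees with the introduction, and $X_{\alpha,0}=1_\alpha$.

If $\alpha_0\ge0$, let $\alpha'$ be the weight obtained by exchanging $\alpha_0$ and $\alpha_1$. Let $w_\alpha\in1_{\alpha'}\cS(n)1_\alpha$ be the basis element with $\pi_{01}=\alpha_1$, $\pi_{10}=\alpha_0$ and $\pi_{ii}=\alpha_i$ for $i\ge2$, all other entries being zero. On words, $w_\alpha$ exchanges the letters $0$ and $1$. For weights with $\alpha_0<\alpha_1$, define
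\[
\ee_\alpha=\begin{cases}1_\alpha&\text{if }\alpha_0<0,\\ 1_\alpha-w_{\alpha'}w_\alpha&\text{if }\alpha_0\geq0.\end{cases}
\]

\begin{prop}\label{prop:idem}
The element $\ee$ of \eqref{eq:e} is the sum of the $\ee_\alpha$ over the weights of degree $r$ with $\alpha_0<\alpha_1$. It is an idempotent, it lies in $I$, and $\ee^*=\ee$.
\end{prop}

\begin{proof}
Let $\alpha_0\ge0$, and compute $w_{\alpha'}w_\alpha$ by \eqref{eq:product}. The nonzero entries of a contributing $\nu$ are among
\[
\nu_{010}=\alpha_0,\quad \nu_{100}=\nu_{001}=c,\quad \nu_{101}=\alpha_1-c,\quad \nu_{iii}=\alpha_i\ \ (i\ge2),
\]
for some $0\le c\le\alpha_1$. Here $a_\nu=1$ and $\ell(\tau)=|\alpha|+c$, so
\[
w_{\alpha'}w_\alpha=\sum_{c=0}^{\alpha_1}\binom{\alpha_0-c}{\alpha_0}X_{\alpha,c}.
\]
The coefficient is $1$ for $c=0$ and is $0$ for $1\le c\le\alpha_0$. This proves the first assertion.

If $\alpha_0<\alpha_1$, the same formula for $\alpha'$ gives $w_\alpha w_{\alpha'}=1_{\alpha'}$. So the $\ee_\alpha$ are idempotents, and they are orthogonal because $\ee_\alpha=1_\alpha\ee_\alpha1_\alpha$. Finally, every array that appears in \eqref{eq:e} is symmetric and has length greater than $n$.
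\end{proof}

\begin{example}
Let $r=n=2$ and $k=1$. The only weight that contributes to $\ee$ is $\alpha=(2,0)$. With $P=X_{\alpha,1}$ and $Q=X_{\alpha,2}$ we have $\ee=-P-Q$. At $x=2$ the product rule gives
\[
P^2=4Q,\qquad PQ=QP=-P-4Q,\qquad Q^2=P+3Q.
\]
Hence $\ee^2=\ee$, $\ee P=P$ and $\ee Q=Q$.
\end{example}

\section{Highest weight modules}\label{sec:hw}

In this section $\FF$ is a field of characteristic $p\ge0$, $t$ is a parameter, and $\cS=\cS(t)$. Every $\cS$-module $M$ is assumed to be the direct sum of its weight spaces $M_\alpha=1_\alpha M$.

\subsection{The action of divided powers}
The ring $U$ acts on $T_n$, with $E_{ij}^{(s)}$ changing $s$ letters $j$ into $i$ in all possible ways. Accordingly, for $i\neq j$ define $E_{ij}^{(s)}1_\alpha\in\cS(x)$ to be $X_\pi$, where $\bt(\pi)=\alpha$, $\pi_{ij}=s$, and all other off-diagonal entries vanish. If there is no such array, define it to be zero. Also put $\binom{E_{ii}}{s}1_\alpha=\binom{\alpha_i}{s}1_\alpha$, where $\alpha_0=x-|\alpha|$.

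The relations of $U$ hold for these elements, since they can be checked on words. So every $\cS$-module $M$ is a $U$-module, and $M_\alpha$ has weight $(\alpha_0,\dots,\alpha_N)$. The following triangularity argument is familiar from \cite{BLM}.

\begin{lemma}\label{lem:PBW}
The $\cR$-module $\cS(x)1_\alpha$ is spanned by the elements $u^-u^+1_\alpha$, where $u^-$ is a product of lowering operators and $u^+$ is a product of raising operators. Each product may be taken in a fixed order, with at most one factor for each pair $(i,j)$.
\end{lemma}

\begin{proof}
Let $\bt(\pi)=\alpha$, and apply the $E_{ij}^{(\pi_{ij})}$ for $i\ne j$ to a word, in the chosen order. This makes $\sum_{i\neq j}\pi_{ij}$ changes of letters. The terms in which no position is changed twice give $O_\pi$. In every other term, fewer positions end up changed. So the product equals $X_\pi$ plus a combination of arrays with smaller off-diagonal sum, and the lemma follows by induction on that sum.
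\end{proof}

A \defn{highest weight vector} is a nonzero $v\in M_\mu$ that is killed by all raising operators. Raising operators decrease the height, so every nonzero module has such a vector. By Lemma \ref{lem:PBW}, the module $\cS v$ is spanned by ordered products of lowering operators applied to $v$. Therefore its weight spaces are finite-dimensional, $(\cS v)_\mu=\FF v$, and every other weight $\beta$ of $\cS v$ satisfies
\begin{equation}\label{eq:weights}
\hgt\beta>\hgt\mu,\qquad\deg\beta\ge\deg\mu,\qquad|\beta|\ge|\mu|,\qquad\sum_{i\ge2}\beta_i\ge\sum_{i\ge2}\mu_i.
\end{equation}
For $i>j$ and $s\le u$, Equation \eqref{eq:sl2} gives
\begin{equation}\label{eq:EF}
E_{ji}^{(s)}E_{ij}^{(u)}v=\binom{\mu_j-\mu_i-u+s}{s}E_{ij}^{(u-s)}v,
\end{equation}
and the left side is zero for $s>u$. Since $E_{l,l+1}^{(s)}$ commutes with $F_i^{(u)}$ for $l\neq i$, the vector $F_i^{(u)}v$ is zero or a highest weight vector whenever
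\begin{equation}\label{eq:criterion}
\binom{\mu_i-\mu_{i+1}-u+s}{s}F_i^{(u-s)}v=0\qquad\text{for all }1\le s\le u.
\end{equation}

Let $\Delta(\mu)$ be the quotient of $\cS1_\mu$ by the left ideal generated by the $E_{ij}^{(s)}1_\mu$ with $i<j$ and $s\geq1$. Every module generated by a highest weight vector of weight $\mu$ is a quotient of $\Delta(\mu)$.

\begin{lemma}\label{lem:Delta}
The module $\Delta(\mu)$ is nonzero if and only if $\mu_1\ge\dots\ge\mu_N$. In that case it has a unique simple quotient $L(\mu)$. Every simple $\cS$-module is isomorphic to exactly one $L(\mu)$.
\end{lemma}

\begin{proof}
Let $v$ be the image of $1_\mu$. Suppose that $\mu_i<\mu_{i+1}$ for some $i\ge1$. Let $w\in\cS1_\mu$ be the basis element that exchanges the letters $i$ and $i+1$. Then $w^*w=1_\mu$, and $wv=0$ because $w$ decreases the height. Hence $v=0$.

Now let $\mu$ be a partition. If $n-|\mu|\ge\mu_1$, then $T_n$ contains a highest weight vector of weight $\lambda=(n-|\mu|,\mu_1,\dots,\mu_N)$. Indeed, take the tensor product, over the columns of $\lambda$, of the alternating sums of the rearrangements of the word $01\cdots(h-1)$, where $h$ is the length of the column.

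Form $\Delta(\mu)$ over $\cR$. By Lemma \ref{lem:PBW}, its weight space of weight $\mu$ is $\cR v$. If $fv=0$ with $f\in\cR$, then acting on the vector just constructed shows that $f(n)=0$ for all large $n$. So $\cR v$ is free of rank one, and it stays nonzero after specialization.

A proper submodule of $\Delta(\mu)$ has no component of weight $\mu$, so there is a unique maximal one. The last assertion holds because a simple module is generated by a highest weight vector, whose weight is its unique weight of least height.
\end{proof}

\begin{lemma}\label{lem:count}
Let $J$ be a two-sided ideal of $\cS$ with $J^*=J$. Then
\[
\dim\epsilon(\cS/J)\epsilon\le\sum_\mu\bigl(\dim\epsilon(\Delta(\mu)/J\Delta(\mu))\bigr)^2 .
\]
\end{lemma}

\begin{proof}
List the weights as $\mu^1,\mu^2,\dots$ in order of weakly increasing height, and put $J_m=J+\sum_{i\le m}\cS1_{\mu^i}\cS$. Let $\mu=\mu^m$, and let $H$ be the image of $\cS1_\mu$ in $\cS/J_{m-1}$. Raising operators send $1_\mu$ into $J_{m-1}$, so $H$ is a quotient of $\Delta(\mu)/J\Delta(\mu)$. We have $\epsilon(J_m/J_{m-1})\epsilon=(\epsilon H)(\epsilon H)^*$, and this space has dimension at most $(\dim\epsilon H)^2$. Since $\epsilon\in J_m$ for large $m$, summing over $m$ proves the lemma.
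\end{proof}

\subsection{The component of degree $r$}
If $p>0$, let $q$ be the smallest power of $p$ that does not divide $r$. If $p=0$, let $q=0$. We write $q\mid\mu$ if $q$ divides each of $\mu_0,\mu_1,\dots,\mu_N$. For $p=0$ this means that all these coordinates vanish. A weight $\mu$ is \defn{visible} if $\deg\mu\le r$ and $q\nmid\mu$.

\begin{lemma}\label{lem:visible}
Let $v$ be a highest weight vector of visible weight $\mu$, and let $H=\cS v$.
\begin{enumerate}
\item[(a)] We have $\epsilon H\ne0$.
\item[(b)] If $t=n$ and $\mu_0<\mu_1$, then $\ee H\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We will find a weight $\alpha$ of $H$ of degree $r$, with $\alpha_1>\mu_0$ in case (b). This proves (a), and it proves (b) for the following reason. By \eqref{eq:weights}, every weight $\beta$ of $H$ has $\beta_0\le\mu_0$. So $\alpha_0<\alpha_1$. If moreover $\alpha_0\ge0$, then $\alpha'$ is not a weight of $H$, and hence $w_\alpha H_\alpha=0$. Whatever the sign of $\alpha_0$, the element $\ee$ therefore acts as the identity on $H_\alpha$.

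Put $\delta=r-\deg\mu$. If $\delta=0$, take $\alpha=\mu$. Assume from now on that $\delta>0$. If $p>0$, let $s$ be the largest power of $p$ dividing all of $\mu_0,\dots,\mu_N$. Then $s<q$, so $s$ divides $r$ and $\delta$. If $p=0$, let $s=1$.

Let $j\geq0$ be the largest index such that $\mu_j$ is not divisible by $ps$; for $p=0$ this means $\mu_j\ne0$. Then $d_j\le\deg\mu$, so there is an index $i$ with $j<i\le N$ and $d_i=d_j+\delta/s$. By \eqref{eq:EF} and Lucas' theorem,
\[
E_{ji}^{(s)}E_{ij}^{(s)}v=\binom{\mu_j-\mu_i}{s}v\ne0 .
\]
So $E_{ij}^{(s)}v\neq0$. Its weight $\alpha$ has degree $r$ and satisfies $\alpha_1\ge\mu_1-s$. This finishes (a), and also (b) when $\mu_1-\mu_0>s$.

Since $s$ divides $\mu_1-\mu_0$, the only case left in (b) is $\mu_1-\mu_0=s$. Put $y=E_{10}^{(s)}v$, so that $E_{01}^{(s)}y=\binom{-s}{s}v\ne0$. Choose $i\ge1$ with $d_i=\delta/s$. If $i=1$, take $\alpha$ to be the weight of $y$. If $i\ge2$, the last inequality in \eqref{eq:weights} shows that $E_{0i}^{(u)}y=0$ for $u\ge1$. Then \eqref{eq:com1} gives
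\[
E_{0i}^{(s)}E_{i1}^{(s)}y=E_{01}^{(s)}y\neq0,
\]
and we take $\alpha$ to be the weight of $E_{i1}^{(s)}y$. In both cases $\deg\alpha=\deg\mu+sd_i=r$ and $\alpha_1\ge\mu_1>\mu_0$.
\end{proof}

The next lemma is a form of the usual argument with Frobenius kernels.

\begin{lemma}\label{lem:frob}
Let $v$ be a highest weight vector of weight $\mu$. Suppose that $q\mid\mu$ and $\epsilon\cS v\ne0$. Then $F_i^{(u)}v$ is a highest weight vector for some $i$ and some $u\ge1$, where $u<q$ if $p>0$.
\end{lemma}

\begin{proof}
If $p=0$, then $\deg\mu=0<r$, so $\cS v\neq\FF v$. Hence some $F_i^{(1)}v$ is nonzero, and it satisfies \eqref{eq:criterion}.

Let $p>0$. Suppose that $F_i^{(u)}v\ne0$ for some $i$ and some $0<u<q$, and take $u$ minimal. Then \eqref{eq:criterion} holds for $s<u$ by minimality, and for $s=u$ by Lucas' theorem. So we may assume that all these vectors vanish, and we will deduce that $\epsilon\cS v=0$.

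Let $Z$ be the set of vectors killed by every lowering operator $E_{il}^{(s)}$ with $0<s<q$. We show that these operators kill $v$, by induction on $i-l$. The case $i-l=1$ is our assumption. If $i>j>l$, then \eqref{eq:com1} and the induction hypothesis give $0=E_{ij}^{(s)}E_{jl}^{(s)}v=E_{il}^{(s)}v$. Thus $v\in Z$.

Next, $Z$ is stable under all lowering operators. Two lowering operators either commute or are related by \eqref{eq:com1} and \eqref{eq:com2} with $i>j>l$. If $0<s<q$, every term on the right side of these formulas kills $Z$: the last factor does so when $m<s$, and the middle factor does so when $m=s$. Hence $\cS v\subseteq Z$.

Finally, if $u$ leaves a remainder $s>0$ modulo $q$, then $E_{il}^{(u)}=E_{il}^{(u-s)}E_{il}^{(s)}$ in characteristic $p$, by \eqref{eq:same} and Lucas' theorem. So a lowering operator $E_{il}^{(u)}$ kills $\cS v$ unless $q\mid u$. Every weight of $\cS v$ therefore has degree divisible by $q$. Since $q\nmid r$, we get $\epsilon\cS v=0$.
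\end{proof}

\section{$\MP_{r,k}(n)/\langle\ee\rangle$ is a centralizer algebra of $RS_n$}\label{sec:centralizer}

\subsection{The kernel of the action}
For a partition $\lambda$ of $n$, put
\[
m_\lambda=\sum_{\deg\alpha=r,\ \alpha_0\ge0}K_{\lambda,(\alpha_0,\dots,\alpha_N)} .
\]
Setting $\pi_{00}=n-\ell(\pi)$ identifies $\Pi_{r,k,n}$ with the set of non-negative integer matrices of total $n$ whose row sums and column sums both have degree $r$. The RSK correspondence \cite[Section 7.11]{St} therefore gives
\begin{equation}\label{eq:RSK}
\sum_{\lambda}m_\lambda^2=|\Pi_{r,k,n}|.
\end{equation}

\begin{lemma}\label{lem:key}
Let $\FF=\FF_p$ and $t=n$. Let $M$ be a quotient of $\Delta(\mu)$ with $\ee M=0$ and $\epsilon M\neq0$. Then $\lambda=(\mu_0,\mu_1,\dots,\mu_N)$ is a partition of $n$, and $\dim\epsilon M\le m_\lambda$.
\end{lemma}

\begin{proof}
Let $H$ be the quotient of $M$ by the sum of all submodules killed by $\epsilon$. Then $\epsilon H\cong\epsilon M$, and no nonzero submodule of $H$ is killed by $\epsilon$. Let $v\in H$ be the image of $1_\mu$.

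\emph{Step 1: $H$ has no highest weight vector whose weight $\beta$ satisfies $\beta_0<\beta_1$.}
Suppose that $y$ is such a vector. Since $\epsilon\cS y\neq0$, we have $\deg\beta\le r$. Since $\ee H=0$, Lemma \ref{lem:visible}(b) shows that $\beta$ is not visible. So the weight of every such vector is divisible by $q$, and in particular $\beta_1-\beta_0\ge q$.

By Lemma \ref{lem:frob}, some $F_i^{(u)}y$ with $0<u<q$ is a highest weight vector. Its weight $\tilde\beta$ satisfies $\tilde\beta_1-\tilde\beta_0\ge\beta_1-\beta_0-u>0$. But $\tilde\beta_{i+1}=\beta_{i+1}+u$ is not divisible by $q$. This contradicts the previous paragraph.

\emph{Step 2: $\lambda$ is a partition, and $F_0^{(u)}v=0$ for $u>\mu_0-\mu_1$.}
The first claim follows from Step 1 and Lemma \ref{lem:Delta}. Put $m=\mu_0-\mu_1$, and suppose that $u>m$ is minimal with $F_0^{(u)}v\ne0$. Let $1\le s\le u$. If $u-s>m$, then $F_0^{(u-s)}v=0$. Otherwise $0\le m-u+s<s$, and so $\binom{m-u+s}{s}=0$. Thus \eqref{eq:criterion} holds, and $F_0^{(u)}v$ is a highest weight vector. Since $\mu_0-u<\mu_1+u$, this contradicts Step 1.

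\emph{Step 3: $H$ is a quotient of a Weyl module.}
Consider the vectors of $H$ that are killed by $F_0^{(u)}$ for all large $u$. They form a subspace containing $v$. This subspace is stable under the lowering operators: they all commute with $F_0^{(u)}$ except for the $E_{i1}^{(s)}$, and for these we apply \eqref{eq:com2}. So the subspace is all of $H$.

Let $0\neq y\in H_\beta$. The vectors $F_0^{(u)}E_{01}^{(s)}y$ vanish for $s>\beta_1$, so they span a finite-dimensional module for the $\mathfrak{gl}_2$-subalgebra of $U$ on the indices $0$ and $1$. By Lemma \ref{lem:weyl} for $GL_2$, exchanging $\beta_0$ and $\beta_1$ gives another weight of $H$. Hence $\beta_0\ge0$.

It follows that $H$ has finitely many weights and is finite-dimensional. By Lemma \ref{lem:weyl}, it is a quotient of the Weyl module of highest weight $\lambda$. Therefore $\dim\epsilon H\le m_\lambda$.
\end{proof}

\begin{theorem}\label{th:main}
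Let $R$ be a commutative ring and let $n,r,k$ be positive integers. The kernel of the surjection $\MP_{r,k}(n)\to\cA_{r,k}(n)$ is generated, as a two-sided ideal, by the idempotent $\ee$. Hence
\[
\cA_{r,k}(n)\cong\MP_{r,k}(n)/\langle\ee\rangle.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:idem} we have $\langle\ee\rangle\subseteq I$.

First let $R=\FF_p$, and put $J=\cS\ee\cS$. Then $J^*=J$, and $\epsilon J\epsilon=\langle\ee\rangle$ because $\ee=\epsilon\ee\epsilon$. Apply Lemma \ref{lem:count}, and bound each term by Lemma \ref{lem:key}. Together with \eqref{eq:RSK} and \eqref{eq:kernel}, this gives
\[
\dim\MP_{r,k}(n)/\langle\ee\rangle\le\sum_\lambda m_\lambda^2=|\Pi_{r,k,n}|=\dim\MP_{r,k}(n)/I .
\]
So $\langle\ee\rangle=I$.

Next let $R=\ZZ$. By \eqref{eq:kernel}, the group $I$ is a direct summand of $\MP_{r,k}(n)$, and $I/pI$ is the kernel over $\FF_p$. So $I=\langle\ee\rangle+pI$ for every prime $p$. The finitely generated abelian group $I/\langle\ee\rangle$ is thus divisible by every prime, and is therefore zero.

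We have shown that each $X_\pi$ with $\pi\in\Pi_{r,k}$ and $\ell(\pi)>n$ is an integer combination of products $X_\gamma\ee X_\tau$. These expressions remain valid over every $R$.
\end{proof}

\subsection{The centralizer of $\MP_{r,k}(n)$}
For a composition $\lambda$ of $n$, let $M^\lambda$ be the permutation module on the cosets of the corresponding Young subgroup. We use the following theorem of Donkin \cite[Part II]{Do}. Suppose that a set $\Lambda$ of partitions of $n$ is closed under going up in dominance order, and that $M'$ is a finite direct sum of modules $M^\lambda$ in which exactly the $\lambda\in\Lambda$ occur. Then, over any commutative ring $R$, every endomorphism of $M'$ that commutes with $\End_{RS_n}(M')$ is the action of an element of $RS_n$.

\begin{theorem}\label{th:double}
For every commutative ring $R$ and all positive integers $n,r,k$, the natural map $RS_n\to\End_{\MP_{r,k}(n)}(\cP^r(V_{n,k}))$ is surjective.
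\end{theorem}

\begin{proof}
Let $\Lambda$ be the set of partitions $\lambda=(\lambda_0,\lambda_1,\dots)$ of $n$ with $\deg\lambda=\sum d_i\lambda_i\le r$. Since the $d_i$ weakly increase, $\Lambda$ is closed under going up in dominance order. The module $M=\cP^r(V_{n,k})$ is the direct sum of the $M^{(\alpha_0,\dots,\alpha_N)}$ with $\deg\alpha=r$ and $\alpha_0\geq0$. Sorting such a composition into decreasing order does not increase its degree, so it gives an element of $\Lambda$. Donkin's theorem therefore applies to $M'=M\oplus\bigoplus_{\lambda\in\Lambda}M^\lambda$.

Let $\lambda\in\Lambda$ with $\deg\lambda<r$, and let $\lambda_j$ be its last nonzero part. Choose $i$ with $d_i=d_j+r-\deg\lambda$, and move one unit from position $j$ to position $i$. The result has degree $r$ and refines $\lambda$. So every $M^\lambda$ with $\lambda\in\Lambda$ is both a quotient and a submodule of $M$. For some $a$ there are thus $RS_n$-maps $\rho:M^{\oplus a}\to M'$ and $\iota:M'\to M^{\oplus a}$, with $\rho$ surjective and $\iota$ injective. We may take $\rho$ to be the inclusion of $M$ on the first summand.

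Let $f\in\End_R(M)$ commute with $\MP_{r,k}(n)$, and hence with $\cA_{r,k}(n)$. Acting diagonally on $M^{\oplus a}$, it commutes with every $RS_n$-endomorphism. In particular it commutes with $\iota\rho$, so it induces a map $f'$ on $M'$ with $f'\rho=\rho f$ and $\iota f'=f\iota$. For $g\in\End_{RS_n}(M')$ we have
\[
\iota f'g\rho=f\iota g\rho=\iota g\rho f=\iota gf'\rho,
\]
and so $f'g=gf'$. Hence $f'$ is the action of an element of $RS_n$, and so is its restriction $f$ to $M$.
\end{proof}

\section{Irreducible representations of $\MP_{r,k}(t)$}\label{sec:irreps}

We return to a field $\FF$ of characteristic $p\ge0$ and a parameter $t$. Recall that $q$ is the smallest power of $p$ not dividing $r$, and that $q=0$ if $p=0$. Put $D^\mu=\epsilon L(\mu)$.

\subsection{The classification}

\begin{theorem}\label{th:simples}
A complete set of pairwise non-isomorphic simple $\MP_{r,k}(t)$-modules is given by the $D^\mu$, where $\mu$ runs over the partitions such that
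\[
\deg\mu\le r\qquad\text{and}\qquad t,\mu_1,\mu_2,\dots\text{ are not all divisible by }q.
\]
If $t=n$, the simple $\cA_{r,k}(n)$-modules are those $D^\mu$ for which in addition $|\mu|+\mu_1\le n$.
\end{theorem}

\begin{proof}
By \cite[Section 6.2]{Gr}, the simple $\epsilon\cS\epsilon$-modules are the nonzero $\epsilon L$ with $L$ a simple $\cS$-module, and each occurs once. The displayed conditions say that $\mu$ is visible. For such $\mu$ we have $D^\mu\ne0$ by Lemma \ref{lem:visible}(a). If $\deg\mu>r$, then $D^\mu=0$ by \eqref{eq:weights}. If $q\mid\mu$ and $D^\mu\neq0$, then Lemma \ref{lem:frob} gives a highest weight vector in $L(\mu)$ of height greater than $\hgt\mu$. It would generate a proper nonzero submodule, which is impossible.

Let $t=n$. If $\mu_0<\mu_1$, then $\ee D^\mu\ne0$ by Lemma \ref{lem:visible}(b). If $\mu_0\ge\mu_1$, then $L(\mu)$ is a subquotient of $T_n$, by the proof of Lemma \ref{lem:Delta}. In that case $I$ kills $D^\mu$.
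\end{proof}

For $\FF=\CC$, the last assertion recovers the indexing set in \cite[Proposition 5.2]{OZ}.

\begin{example}
Let $r=3$ and $k=1$. The partitions of degree at most $3$ are $\emptyset$, $(1)$, $(2)$, $(3)$ and $(1,1)$. In characteristic zero they all label simple modules, except for $\emptyset$ when $t=0$. In characteristic two we have $q=2$, and both $\emptyset$ and $(2)$ are lost when $t$ is even.
\end{example}

\begin{remark}\label{rem:single}
In contrast with \cite{BH}, the kernel $I$ is in general not generated by one basis element, over any field. Suppose that $r\ge k+2$ and $n<2r-k-2$. The partitions $\mu=(r)$ and $\tilde\mu=(r-k-1,1^k)$ have degree $r$, so they are visible. By Lemma \ref{lem:visible}(b), the ideal $I$ kills neither $D^\mu$ nor $D^{\tilde\mu}$.

The operators $E_{i0}^{(s)}$ strictly increase the degree, and the other lowering operators preserve the size of a weight. So all weights of $D^\mu$ have size $r$, and all weights of $D^{\tilde\mu}$ have size $r-1$. Each $X_\pi$ therefore kills at least one of these two modules, and cannot generate $I$.
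\end{remark}

\subsection{Semisimplicity}

\begin{theorem}\label{th:semisimple}
The algebra $\MP_{r,k}(t)$ over $\FF$ is semisimple if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $t(t-1)\cdots(t-2r+2)\ne0$ in $\FF$;
\item[(b)] $p=2$, $r=2$, $k=1$ and $t\equiv3\pmod4$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} We may assume that $\FF$ is algebraically closed. It is then enough to show that $\dim\MP_{r,k}(t)\le\sum_\mu(\dim D^\mu)^2$.

Suppose that (a) holds, so that $p=0$ or $p\ge2r$. By Lemma \ref{lem:count} with $J=0$, it suffices to show that $\epsilon\Delta(\mu)=D^\mu$ for each partition $\mu$. If this fails, the maximal submodule of $\Delta(\mu)$ contains a nonzero weight vector of degree $r$. The submodule generated by that vector has a simple quotient $L(\kappa)$, with $\kappa\ne\mu$ and $\deg\kappa\le r$. By \eqref{eq:weights} we have $|\mu|\le|\kappa|\le r$.

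The Capelli determinant is the column determinant of the matrix $(E_{ij}+\delta_{ij}(z-i))_{0\le i,j\le N}$. Its coefficients lie in $U$ and are central, and it acts on a highest weight vector of weight $\mu$ by $\prod_{i=0}^N(z+\mu_i-i)$; see \cite[Section 7.1]{Mo}. Compare its actions on $\Delta(\mu)$ and $L(\kappa)$, and cancel the common factors with $i>|\kappa|$. This gives
\[
(z+t-|\mu|)\prod_{i=1}^{|\kappa|}(z+\mu_i-i)=(z+t-|\kappa|)\prod_{i=1}^{|\kappa|}(z+\kappa_i-i)\qquad\text{in }\FF[z].
\]

Suppose that $|\mu|<|\kappa|$. The first factors on the two sides are then different, so $t-|\kappa|=\mu_i-i$ in $\FF$ for some $1\le i\le|\kappa|$. The integer $|\kappa|-i+\mu_i$ lies between $0$ and $2r-2$, which contradicts (a).

Hence $|\mu|=|\kappa|$, and the integers $\mu_i-i$ and $\kappa_i-i$, for $1\le i\le|\kappa|$, have the same images in $\FF$ up to order. All of them lie in the interval $[-r,r-1]$, which maps injectively to $\FF$. Both sequences are strictly decreasing, so $\mu=\kappa$. This is a contradiction.

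Now suppose that (b) holds. Then $N=2$ and $\dim\MP_{2,1}(t)=9$. The integers $\binom t2$, $t$ and $t-2$ are odd. By \eqref{eq:EF}, the vectors $E_{10}^{(2)}v$ and $E_{20}^{(1)}v$ in $D^\emptyset$ are nonzero, and so are the vectors $E_{10}^{(1)}v$ and $E_{21}^{(1)}v$ in $D^{(1)}$. In each pair the two weights are different. Since also $D^{(2)}\ne0$, the sum of the squares of the dimensions is at least $4+4+1=9$.

\emph{Necessity.} Suppose that $\MP_{r,k}(t)$ is semisimple. Then so is $1_\alpha\cS1_\alpha$ for each weight $\alpha$ of degree $r$.

Take $\alpha=(r,0,\dots,0)$. The algebra $1_\alpha\cS1_\alpha$ has dimension $r+1$, and its simple modules are the nonzero $L(\mu)_\alpha$. By \eqref{eq:weights}, these can only come from $\mu=(r-m)$ with $0\le m\le r$, and then $L(\mu)_\alpha$ is spanned by $F_0^{(m)}v$. All simple modules are thus one-dimensional, so all $r+1$ of these vectors must be nonzero.

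Since $L(\mu)$ is simple, some element of $\cS$ sends $F_0^{(m)}v$ to $v$. Among the products in Lemma \ref{lem:PBW}, only $E_{01}^{(m)}$ can send it to a nonzero vector of weight $\mu$. So \eqref{eq:EF} gives
\begin{equation}\label{eq:johnson}
\binom{t-2r+2m}{m}\ne0\quad\text{in }\FF\qquad\text{for }1\le m\le r.
\end{equation}
If $m!\neq0$ in $\FF$, condition \eqref{eq:johnson} says that $t$ differs in $\FF$ from each of $2r-2m,\dots,2r-m-1$. For $m=1,\dots,h$ these intervals cover $\{2r-2h,\dots,2r-2\}$. If $p=0$ or $p>r$, taking $h=r$ gives (a). If $3\le p\le r$, taking $h=p-1$ excludes $2p-3\ge p$ consecutive residues, which is impossible.

It remains to consider $p=2$ and $r\ge2$. The cases $m=1$ and $m=2$ of \eqref{eq:johnson} give $t-2r\equiv3\pmod4$. Then $\binom{t-2r+6}{3}$ is even, so $r=2$ and $t\equiv3\pmod4$.

Finally, suppose that $k\ge2$. The weight $\beta=(1,1,0,\dots,0)$ has degree $2$. Let $y$ be the sum of the basis elements of $1_\beta\cS(x)1_\beta$. On words, $y$ is the all-ones matrix of size $n(n-1)$. So $y$ spans a two-sided ideal of $1_\beta\cS(x)1_\beta$, and $y^2=x(x-1)y$. In characteristic two this ideal is nonzero and has square zero, contrary to semisimplicity. Hence $k=1$, and (b) holds.
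\end{proof}

\end{document}
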